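\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Fixed points of circle actions]{On the number of fixed points of Hamiltonian circle actions on monotone symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a compact $2n$-dimensional symplectic manifold with $[\omega]=c_1$, carrying a Hamiltonian circle action with isolated fixed points. We show that the weights at the minimum of the moment map control the whole manifold. If their sum is $L$, then the Betti numbers, all the other weights and all Chern numbers are bounded by explicit polynomials in $L$, and only finitely many equivariant cohomology rings and Chern classes occur. The proof rests on a sharp form of the Duistermaat--Heckman formula in which the signs of the fixed point contributions are removed.
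\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a connected, compact symplectic manifold of dimension $2n$ with a Hamiltonian circle action. In \cite{L1,L2}, H.~Li listed the fixed point data of semi-free actions in dimension six whose fixed components are points or surfaces, and constructed the manifolds by following the moment map upward from its minimum. A bound on the topology, $\dim H^2(M)<3$, is a hypothesis there. In this paper we ask when such a bound is a conclusion, in any dimension and for any weights. Some positivity is needed, since a toric surface can be blown up as often as we like. The natural condition is the symplectic version of the Fano condition, under which projective manifolds of a given dimension form a bounded family \cite{KMM}.

\begin{definition}
A \textbf{monotone $S^1$-space} is a connected, compact symplectic manifold $(M,\omega)$ with $[\omega]=c_1(M)$, together with a Hamiltonian circle action whose fixed points are isolated.
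\end{definition}

We write $w_1(p),\dots,w_n(p)$ for the weights at a fixed point $p$, and $e_p$ for their product. We take $S^1=\R/\Z$, so that the moment map is $\phi(p)+\pi\sum w_i|z_i|^2$ near $p$. The equivariant extensions of $[\omega]$ and $c_1$ differ by a constant, so we may normalize $\phi$ by
\begin{equation}\label{eq:sum}
\phi(p)=-\sum_i w_i(p)\qquad\text{at every fixed point }p.
\end{equation}
Recall that $\phi$ is a perfect Morse function with a unique minimum $p_0$. The number of fixed points is the sum of the Betti numbers of $M$.

\begin{definition}
The \textbf{depth} of a monotone $S^1$-space is the sum $L=-\phi(p_0)$ of the weights at the minimum.
\end{definition}

Konstantis, Sabatini and Zoller \cite[Questions (A)--(C)]{KSZ} ask whether monotone Hamiltonian torus spaces with isolated fixed points fall into finitely many complex cobordism classes in each dimension, and whether their moment images and Chern numbers can be bounded. They prove the following.

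\begin{theorem}[\cite{KSZ}]
Monotone Hamiltonian GKM$_3$ spaces of a given dimension and a given Euler characteristic fall into finitely many complex cobordism classes, and their Chern numbers are explicitly bounded.
\end{theorem}

\begin{remark}
The GKM$_3$ condition requires a torus of higher rank, and the bound on the Euler characteristic is assumed. Earlier, Godinho, von Heymann and Sabatini \cite{GHS} bounded the Betti numbers in low dimensions, and for large index under a unimodality hypothesis, assuming a toric one-skeleton. Charton, Sabatini and Sepe \cite{CSS} proved finiteness for tall complexity one spaces.
\end{remark}

The difficulty in counting fixed points is that they enter the localization formulas with the sign of $e_p$, so that any number of them can cancel. We remove the signs. The localization formula defines a family of indefinite forms on the space of functions on the fixed point set. We show that these forms are definite on the successive quotients of the filtration by degree. This uses the quantum cohomology of bundles over projective spaces with fiber a power of $M$, and a theorem of Mochizuki on local systems. The resulting metrics solve the Toda equations, and a Schwarz lemma in the style of \cite{Ah,GS}, with constants independent of the number of fixed points, compares them with the diagonal metric. This bounds the number of fixed points below the level $0$. The others are bounded because the values of $\phi$ at the fixed points add up to zero; this last step is in the spirit of Casagrande's argument for Fano polytopes \cite{Ca}.

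Our main result is

\begin{theorem}\label{main}
Let $M$ be a monotone $S^1$-space of dimension $2n$ and depth $L$. Put $K=(12L^2/n)^n$ and $R=L(K+1)$.
\begin{enumerate}
\item $M$ has at most $(L+1)K$ fixed points.
\item $\phi(M)\subset[-L,LK]$. Every weight has absolute value at most $R$, and every Chern number has absolute value at most $(L+1)K(nR)^n$.
\item For given $n$ and $L$, there are finitely many possibilities for the weights, and for the ring $H^*_{S^1}(M;\Z)$ with its equivariant Chern classes. The same therefore holds for the ring $H^*(M;\Z)$, the Chern classes and the complex cobordism class.
\end{enumerate}
\end{theorem}

Reversing the action exchanges the minimum and the maximum. If the action is semi-free near the minimum, then $L=n$. Hence we have

\begin{corollary}
A monotone $S^1$-space of dimension $2n$ whose action is semi-free near the minimum or near the maximum has at most $(n+1)(12n)^n$ fixed points. In each dimension, such spaces have finitely many integral cohomology rings and Chern classes.
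\end{corollary}

Theorem~\ref{main} answers the three questions of \cite{KSZ} for circle actions once a single integer, read at a single point, is given. It does not answer them in full. The moment image must depend on $L$, but the number of fixed points is expected to be bounded in terms of $n$ alone, and we do not prove this.

The formula without signs is the following.

\begin{theorem}\label{ineq}
Let $M$ be a monotone $S^1$-space of dimension $2n$. Let $h=\phi-\min\phi$, and let $g$ be the least positive difference between two critical values of $\phi$. Then for all $x>0$,
\[
\sum_p\frac{e^{-xh(p)}}{|e_p|}\le \coth^n\Big(\frac{gx}{2}\Big)\sum_p\frac{e^{-xh(p)}}{e_p}\le\frac{1}{e_{p_0}}\coth^n\Big(\frac{gx}{2}\Big).
\]
In particular,
\[
\sum_p\frac1{|e_p|}\le\Big(\frac2g\Big)^n\int_M\frac{\omega^n}{n!}.
\]
\end{theorem}

\begin{remark}
The last inequality is an equality for $\C P^n$ with weights $0,1,\dots,n$, and for the diagonal action on $(S^2)^n$. Theorem~\ref{ineq} also holds for a holomorphic Hamiltonian circle action with isolated fixed points on any compact K\"ahler manifold, monotone or not. In that case the classical hard Lefschetz theorem replaces Sections~\ref{sec:qh} and~\ref{sec:mono}.
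\end{remark}

\section{Construction of bundles over projective spaces}\label{sec:bundles}
Let $X$ be a monotone $S^1$-space of dimension $2m$. Later $X$ will be $M$, or a power of $M$ with the diagonal action. From now on, \emph{degree} means half of the cohomological degree.

Let $k_p$ be the number of negative weights at $p$, so that $e_p$ has sign $(-1)^{k_p}$. Let $\lambda$ be the generator of $H^2_{S^1}(pt)$ for which the representation of weight $w$ has Euler class $w\lambda$. A class $\alpha$ of degree $j$ restricts at $p$ to $\alpha(p)\lambda^j$ for a number $\alpha(p)$. We use the following consequence of Morse theory.

\begin{lemma}[\cite{Ki}]\label{kirwan}
Restriction to the fixed points is injective on $H^*_{S^1}(X;\Z)$. This ring has a $\Z[\lambda]$-basis $\{\tau_p\}$, indexed by the fixed points, with the following properties: $\tau_p$ has degree $k_p$; $\tau_p(p)$ is the product of the negative weights at $p$; and $\tau_p(q)=0$ if $q\ne p$ and $\phi(q)\le\phi(p)$.
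\end{lemma}

Let $V$ be the space of real functions on the fixed point set, and let $F_j\subset V$ be the image of $H^{2j}_{S^1}(X;\R)$. It has the basis $\{\tau_p: k_p\le j\}$. Thus $F_0$ consists of the constants, and $F_j=V$ for $j\ge m$. Moreover $\phi F_j\subset F_{j+1}$, since $\phi\in F_1$.

\begin{lemma}\label{dominant}
Let $\theta_1,\theta_2,\dots$ be positive functions on the set of critical values, with $\theta_i(c')/\theta_i(c)\to0$ whenever $c'>c$. Then for large $i$, the form
\[
(f,f')\mapsto\sum_p\theta_i(\phi(p))f(p)f'(p)/e_p
\]
is nondegenerate on each $F_j$. Its negative index on $F_j$ is the number of $p$ with $k_p\le j$ and $k_p$ odd.
\end{lemma}
\begin{proof}
Multiplication by $\theta_i(\phi)^{1/2}$ turns the form into the fixed diagonal form $\sum ff'/e_p$. By Lemma~\ref{kirwan}, it turns $\tau_p$ into a multiple of a function which tends to the characteristic function of $p$.
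\end{proof}

Put $A=\max\phi$. For $k\ge1$, let
\[
Z=Z_k=(X\times S^{2k+1})/S^1 .
\]
This is a bundle over $\C P^k$ with fiber $X$. Its cohomology is $H^*_{S^1}(X)/(\lambda^{k+1})$, and a class $\alpha$ of degree $m+k$ satisfies
\begin{equation}\label{eq:loc}
\int_Z\alpha=\sum_p\alpha(p)/e_p .
\end{equation}
Let $\eta$ be the integral class of degree one with $\eta(p)=A-\phi(p)$. For $a>0$, $Z$ is the reduced space of $X\times\C^{k+1}$ at the level $A+a$. The reduced form $\omega_a$ has class $\eta+a\lambda$. For the standard connection, $\omega_a$ is the direct sum of $\omega$ on the fibers and $(A+a-\phi)$ times the Fubini--Study form on the horizontal spaces. So one almost complex structure is compatible with all the $\omega_a$, and both $\eta$ and $\lambda$ are nonnegative on its curves. By \eqref{eq:sum},
\[
c_1(Z)=\eta+\delta\lambda,\qquad \delta=k+1-A .
\]
Hence $(Z,\omega_\delta)$ is monotone when $k$ is large.

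Call $\kappa\in H^2(Z)$ a \textbf{Lefschetz class} if the form $\int_Z\alpha\alpha'\kappa^{m+k-2j}$ is nondegenerate on $H^{2j}(Z)$ for all $j\le(m+k)/2$.

\begin{lemma}\label{onepoint}
For large $k$, $\eta+\lambda$ is a Lefschetz class.
\end{lemma}
\begin{proof}
For $k\ge m$ and $j\le (m+k)/2$, we have $H^{2j}(Z)=F_j$. By \eqref{eq:loc}, the form is $\sum(1+A-\phi(p))^{m+k-2j}f(p)f'(p)/e_p$. If $j\ge m$, it is a nondegenerate diagonal form on $V$. For the finitely many $j<m$, apply Lemma~\ref{dominant}.
\end{proof}

\section{Problems for the estimate}
Return to $M$, and define on its space $V$ the forms
\[
B_x(f,f')=\sum_p e^{-xh(p)}f(p)f'(p)/e_p,\qquad x>0 .
\]
By Lemma~\ref{dominant}, we know the signature of $B_x$ on $F_j$ when $x$ is large. How large depends on $M$, and this is what we have to control. There are three problems.

\noindent\textbf{1.} Lemma~\ref{onepoint} gives one Lefschetz class on $Z$. We need all the classes $\eta+a\lambda$, $a>0$, although $Z$ need not be K\"ahler.

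\noindent\textbf{2.} From this we must deduce that $B_x$ is nondegenerate on each $F_j$ for all $x>0$.

\noindent\textbf{3.} The resulting positive definite metric on $V$ must be compared with the diagonal one, with constants which do not involve $\dim V$.

Sections~\ref{sec:qh} and~\ref{sec:mono} solve the first problem, and Section~\ref{sec:schwarz} solves the other two.

\section{Quantum cohomology of the bundles}\label{sec:qh}
We use the genus zero Gromov--Witten invariants of monotone manifolds, as in \cite{MS}. Give a class $\beta\in H_2(Z)$ the weight $q_1^{\eta(\beta)}q_2^{\lambda(\beta)}$. By Section~\ref{sec:bundles}, this defines a graded commutative product $*$ on
\[
QH(Z)=H^*(Z;\C)[q_1,q_2],\qquad \deg q_1=1,\quad \deg q_2=\delta .
\]
Similarly we have $QH(X)=H^*(X;\C)[q_1]$. Let $\iota:X\to Z$ be the inclusion of a fiber. We need two standard facts on Hamiltonian fibrations.
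\begin{enumerate}
\item[(a)] The map $\iota^*:QH(Z)\to QH(X)$ which sends $q_2$ to $0$ is a ring homomorphism.
\item[(b)] The coefficient of $q_2$ in $\lambda*\lambda^k$ restricts to the Seidel element of the action, times a power of $q_1$. It is therefore invertible in $QH(X)[q_1^{-1}]$; see \cite{Se} and \cite[Chapters 11, 12]{MS}.
\end{enumerate}
To see them, take an almost complex structure for which $Z\to\C P^k$ is holomorphic. A connected curve with $\lambda(\beta)=0$ which meets a fiber lies in that fiber; this gives (a). The class $\lambda^k$ is dual to a fiber. A curve with $\lambda(\beta)=1$ which meets two given fibers lies over the line through their base points, and the bundle over this line is the Seidel fibration; this gives (b). In both cases the normal directions in the base are unobstructed.

\begin{lemma}\label{semisimple}
If $\delta>\max(3m,A)$, then $QH(Z)$ is semisimple at a generic point $q\in\C^2$.
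\end{lemma}
\begin{proof}
In degrees less than $\delta$, the variable $q_2$ does not occur, and the elements $q_1^i\,\lambda^{*l}*\tau_p$ form a basis. Expand the products $\tau_p*\tau_{p'}$ in this basis, and use the coefficients to define a ring $\mathcal R$ which is free over $\C[\lambda,q_1]$ with basis $\{\tau_p\}$. It is associative because $\delta>3m$. There is a homomorphism $\mathcal R\to QH(Z)$, bijective in degrees less than $\delta$. By induction on the degree, $QH(Z)$ is generated by the image of $\mathcal R$ and $q_2$.

We have $\mathcal R/(q_1)=H^*_{S^1}(X;\C)$, which is semisimple for $\lambda\ne0$. So the discriminant of $\mathcal R$ is nonzero, and the local ring of $\mathcal R$ at each minimal prime is a field. By (a), $\mathcal R/(\lambda)=QH(X)$.

Modulo $q_2$, quantum multiplication by $\lambda$ is the cup product, by the divisor axiom. Hence
\[
\lambda^{*(k+1)}=q_2\sigma ,
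\]
where $\sigma$ has degree $A<\delta$ and so lies in $\mathcal R$. Writing $\lambda^{*k}=\lambda^k+q_2b$, we get $q_2\sigma=\lambda*\lambda^k+q_2\,\lambda*b$. By (b), $\sigma$ is invertible in $\mathcal R[q_1^{-1}]/(\lambda)$.

Let $\mathcal O$ be a local factor of $QH(Z)\otimes\C(q_1,q_2)$. If $\sigma$ vanished in its residue field, so would $\lambda$, contrary to what we just showed. Thus $\sigma$ is a unit of $\mathcal O$, and $q_2=\lambda^{k+1}/\sigma$. It follows that $\mathcal O$ is a quotient of $\mathcal R_{\mathfrak p}$, where $\mathfrak p$ is the preimage of the maximal ideal. The residue field has transcendence degree two, so $\mathfrak p$ is minimal. Hence $\mathcal O$ is a field.
\end{proof}

Let $\mu$ act on the classes of degree $j$ in $H^*(Z;\C)$ by $j-(m+k)/2$. Put $C_1=\eta*$, $C_2=\lambda*$ and $U=c_1(Z)*=C_1+\delta C_2$. The next lemma is known (see \cite{CDG}); we include the proof, since $U$ may have multiple eigenvalues.

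\begin{lemma}\label{block}
Let $q$ be a semisimple point, and let $\Pi$ be the projection onto an eigenspace of $U$. Then $\Pi\mu\Pi=0$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be multiplication by the $i$-th primitive idempotent, and write $U=\sum u_i\pi_i$. For the Poincar\'e pairing, $\mu$ is skew and $\pi_i$ is self-adjoint of rank one. So $\pi_i\mu\pi_i=0$.

Deform the product to first order in the direction of a class $\alpha$, and let $U$ be multiplication by the Euler field. The divisor and dimension axioms give $\partial_\alpha U=\alpha*+[\alpha*,\mu]$. The idempotents deform with the product. Hence $\pi_i(\partial_\alpha U)\pi_j=(u_i-u_j)\pi_i(\partial_\alpha\pi_i)\pi_j$ for $i\ne j$. Taking for $\alpha$ the $i$-th idempotent, the left side is $\pi_i\mu\pi_j$. So this vanishes when $u_i=u_j$.
\end{proof}

\section{Monodromy and the Lefschetz classes of the bundles}\label{sec:mono}
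The weight filtration of a nilpotent operator $N$ is the unique decreasing filtration $G^\bullet$, indexed by $\frac12\Z$, such that $NG^t\subset G^{t+1}$ and $N^{2t}:\gr^{-t}\to\gr^t$ is bijective for all $t\ge0$. Filter $H^*(Z;\C)$ by letting $G^t$ be the sum of the eigenspaces of $\mu$ with eigenvalue at least $t$. Then $\kappa$ is a Lefschetz class exactly when $G^\bullet$ is its weight filtration.

\begin{theorem}[Mochizuki]\label{mochizuki}
Consider an irreducible complex local system on the complement of an algebraic hypersurface in $\C^3$. Suppose that near some point the hypersurface is $\{q_1q_2=0\}$, and that the local monodromies are $\exp N_1$ and $\exp N_2$ with $N_1,N_2$ nilpotent. Then the weight filtration of $a_1N_1+a_2N_2$ is the same for all $a_1,a_2>0$.
\end{theorem}

Indeed, by \cite{M2} the local system has a tame pure imaginary pluri-harmonic metric. Where the monodromies are unipotent, this harmonic bundle is nilpotent with trivial parabolic structure, and the statement is \cite[Theorem 1.1]{M1}.

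Fix an irrational real number $s$. Consider the second structure connection \cite{Du} on the trivial bundle with fiber $H^*(Z;\C)$:
\begin{equation}\label{eq:okubo}
(u-U)\,\partial_uY=-(\mu+s)Y,\qquad q_i\partial_{q_i}Y=-C_i\,\partial_uY\quad(i=1,2).
\end{equation}
It is flat. Since $Z$ is monotone, the $C_i$ are polynomial in $q$. So the solutions form a local system $\mathcal V$ on the complement of the algebraic hypersurface $q_1q_2\det(u-U)=0$. At $q=0$ the operator $U$ is nilpotent. Hence near $(q,u)=(0,1)$ this hypersurface is $\{q_1q_2=0\}$, and the poles are logarithmic.

We recall the solutions near this point (compare \cite{CM}). Let $S_0=1,S_1,S_2,\dots$ be the coefficients of the standard fundamental solution of the quantum differential equation. They are polynomial in $q$, $S_j$ is homogeneous of degree $j$ and vanishes at $q=0$ for $j\ge1$, and
\[
q_i\partial_{q_i}S_{j+1}=C_iS_j-S_jC_i(0).
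\]
Put $f_\nu(u)=\Gamma(\nu)u^{-\nu}$, so that $-\partial_uf_\nu=f_{\nu+1}$. For a class $\alpha$ with $\mu\alpha=t\alpha$, put
\[
Y_\alpha=\sum_{j,l\ge0}\frac1{l!}\,S_j\big(\eta\log q_1+\lambda\log q_2+c_1\partial_\nu\big)^l\alpha\;f_{\nu+j+l}(u)\Big|_{\nu=t+s},
\]
where the inner products are cup products, and extend linearly in $\alpha$. The recursion for $S_j$ gives the second equation in \eqref{eq:okubo}. Homogeneity gives $(u\partial_u+q_1\partial_{q_1}+\delta q_2\partial_{q_2}+\mu+s)Y_\alpha=0$, and hence the first. The series converge because the singularities are regular. The formula shows two things.
\begin{enumerate}
\item[(i)] If $\alpha\in G^t$ has component $\alpha_t\neq 0$ in the $t$-eigenspace of $\mu$, then for fixed $q$ we have $Y_\alpha=\Gamma(t+s)u^{-t-s}(\alpha_t+o(1))$ as $u\to+\infty$. In particular, $\alpha\mapsto Y_\alpha$ identifies $H^*(Z;\C)$ with the space of solutions.
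\item[(ii)] Under this identification, the monodromies around $q_1=0$ and $q_2=0$ are the cup products with $e^{2\pi i\eta}$ and $e^{2\pi i\lambda}$.
\end{enumerate}

From now on, $k$ is large enough for Lemmas~\ref{onepoint} and~\ref{semisimple}.

\begin{lemma}\label{trace}
Let $W\subset H^*(Z;\C)$ correspond to a sub-local system of $\mathcal V$. Then $\tr(\mu|\gr W)\le0$.
\end{lemma}
\begin{proof}
Fix a small semisimple point $q$ with $q_1q_2\ne0$, and restrict to the $u$-line. The singular points are the eigenvalues $v$ of $U$. They are simple poles, with residues $-\Pi_v(\mu+s)$. By Lemma~\ref{block}, each residue is diagonalizable with eigenvalues $0$ and $-s$. Since $s$ is irrational, $W$ has a basis near $v$ in which each solution is holomorphic, or is $(u-v)^{-s}$ times a holomorphic function. Let $r_v$ be the number of solutions of the second kind, and let $r=\dim W$.

The exterior product of a basis of $W$ is then
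\[
P(u)\prod_v(u-v)^{-sr_v},
\]
where $P$ is an entire function with values in $\Lambda^rH^*(Z;\C)$. Choose the basis adapted to $G^\bullet$. By (i), the product is asymptotic to a nonzero vector times $u^{-\tr(\mu|\gr W)-rs}$. The singularity at infinity is regular, so $P$ is a nonzero polynomial, and
\[
\deg P-s\sum_v r_v=-\tr(\mu|\gr W)-rs .
\]
As $s$ is irrational, $\sum r_v=r$. Hence $\tr(\mu|\gr W)=-\deg P\le0$.
\end{proof}

\begin{lemma}\label{allpoints}
For large $k$, $\eta+a\lambda$ is a Lefschetz class of $Z_k$ for every $a>0$.
\end{lemma}
\begin{proof}
Let $W$ be as in Lemma~\ref{trace}. By (ii), it is stable under $\eta$ and $\lambda$. By Lemma~\ref{onepoint}, $(\eta+\lambda)^{2t}:\gr^{-t}W\to\gr^tW$ is injective for all $t\ge0$. If one of these maps were not onto, $\tr(\mu|\gr W)$ would be positive. So they are all bijective.

Take a composition series of $\mathcal V$. On each of its irreducible quotients, the filtration induced by $G^\bullet$ is therefore the weight filtration of $\eta+\lambda$. By Theorem~\ref{mochizuki}, it is also the weight filtration of $\eta+a\lambda$. So $(\eta+a\lambda)^{2t}:\gr^{-t}\to\gr^t$ is bijective on each quotient, and hence on $H^*(Z;\C)$.
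\end{proof}

\section{A Schwarz lemma for the localization forms}\label{sec:schwarz}
In this section $V$ and $F_j$ belong to $M$.

\begin{lemma}\label{nondeg}
For every $x>0$, the form $B_x$ is nondegenerate on each $F_j$.
\end{lemma}
\begin{proof}
Let $\tau_1,\dots,\tau_d$ be the classes $\tau_p$ with $k_p\le j$, and let $b$ be the sum of their degrees. Let $X=M^d$ with the diagonal action, and let $\Delta\in H^{2b}_{S^1}(X)$ be the class
\[
\Delta(p_1,\dots,p_d)=\det\big(\tau_i(p_l)\big).
\]
The classes on $X$ which are alternating under permutations of the factors form the $d$-th exterior power of $H^*_{S^1}(M)$ over $\R[\lambda]$. Its part of lowest degree is the line spanned by $\Delta$.

The permutations act on $Z_k$, preserving $\eta$, $\lambda$ and the orientation. A nondegenerate invariant form stays nondegenerate on the alternating part. So Lemma~\ref{allpoints} and \eqref{eq:loc} show that the polynomial
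\[
P_l(a)=\sum_{p\in X^{S^1}}\Delta(p)^2\,(a+A-\phi(p))^l/e_p
\]
has no positive root when $l=dn+k-2b$ and $k$ is large, that is, for all $l\ge l_0$.

Let $i$ be the least index with $P_i(0)\ne0$. Then $P_l=0$ for $l<i$, and for $l\ge i$ the leading coefficient of $P_l$ is $\binom li P_i(0)$. Choose $a>0$ so large that $P_l(a)$ has the sign of $P_i(0)$ for $i\le l<l_0$. For $l\ge l_0$ this holds for every $a>0$. Hence, for $x>0$,
\[
0\ne\sum_{l\ge0}\frac{x^l}{l!}P_l(a)=e^{x(a+A)}\sum_{p\in X^{S^1}}\Delta(p)^2e^{-x\phi(p)}/e_p .
\]
By the Cauchy--Binet formula, the last sum is a positive multiple of $\det\big(B_x(\tau_i,\tau_l)\big)$.
\end{proof}

Let $V_j(x)$ be the $B_x$-orthogonal complement of $F_{j-1}$ in $F_j$. By Lemma~\ref{nondeg}, the signature of $B_x$ on $F_j$ does not depend on $x$. By Lemma~\ref{dominant}, $(-1)^jB_x$ is then positive definite on $V_j(x)$.

Put $E_j=F_j/F_{j-1}$ and $E=\bigoplus_{j=0}^nE_j$. Let $\ell_x:E\to V$ be the isomorphism which lifts $E_j$ to $V_j(x)$. Give $E$ the inner product $\langle\,,\rangle_x$ for which the $E_j$ are orthogonal, and which is $(-1)^j\ell_x^*B_x$ on $E_j$. Multiplication by $h$ is $B_x$-symmetric and maps $F_j$ into $F_{j+1}$. Therefore
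\[
\ell_x^{-1}h\,\ell_x=D+N-N^* .
\]
Here $D$ is self-adjoint and preserves each $E_j$, the map $N:E_j\to E_{j+1}$ does not depend on $x$, and $N^*$ is its adjoint.

A dot will denote $d/dx$. We have $\dot B_x=-B_x(h\,\cdot,\cdot)$, and $\dot\ell_xE_j\subset F_{j-1}$. Differentiating the definition of the inner product, and the relation $B_x(\ell_xE_j,F_{j-1})=0$, gives the first two of the equations
\begin{equation}\label{eq:toda}
\frac{d}{dx}\langle v,v'\rangle_x=-\langle Dv,v'\rangle_x,\qquad \ell_x^{-1}\dot\ell_x=-N^*,\qquad \dot D=N^*N-NN^* .
\end{equation}
The third is the diagonal part of the derivative of $\ell_x^{-1}h\,\ell_x$. These are the Toda equations.

We also need the behavior as $x\to\infty$. Multiplication by $e^{-xh/2}$ turns $B_x$ into the diagonal form $\sum ff'/e_p$. It turns $\tau_p$ into a multiple of a function within $O(e^{-gx/2})$ of the characteristic function of $p$. So
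\begin{equation}\label{eq:limit}
e^{-xh/2}V_j(x)\longrightarrow\{f:\ f(p)=0\text{ unless }k_p=j\}
\end{equation}
at the rate $O(e^{-gx/2})$. The limit spaces are stable under $h$. Hence the square $\rho_j(x)$ of the operator norm of $N:E_j\to E_{j+1}$ is $O(e^{-gx})$.

\begin{lemma}\label{schwarz}
Put $\gamma_j=(j+1)(n-j)$ and $\psi(x)=g^2/(4\sinh^2(gx/2))$. Then $\rho_j\le\gamma_j\psi$ for $0\le j<n$ and all $x>0$.
\end{lemma}
\begin{proof}
Put $\rho_{-1}=\rho_n=0$. Note that $2\gamma_j-\gamma_{j-1}-\gamma_{j+1}=2$ and $\gamma_{-1}=\gamma_n=0$. For $0<g'<g$ and $\epsilon>0$, let
\[
\tilde\psi(x)=g'^2/\big(4\sinh^2(g'(x-\epsilon)/2)\big),\qquad x>\epsilon .
\]
It satisfies $(\log\tilde\psi)''=2\tilde\psi$. The ratios $\rho_j/(\gamma_j\tilde\psi)$ tend to $0$ at both ends of $(\epsilon,\infty)$. Let $c$ be their maximum, attained at $(j,x_0)$. It suffices to show that $c\le1$, so assume $c>0$.

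Complexify $E$, and write $x=z+\bar z$ and $x_0=z_0+\bar z_0$. For a nonvanishing holomorphic map $v(z)$ into $E$, put $\nabla v=\partial_zv-Dv$. By \eqref{eq:toda},
\[
\partial_z\partial_{\bar z}\log|v|^2=\frac{|N^*v|^2-|Nv|^2}{|v|^2}+\frac{|\nabla v|^2|v|^2-|\langle\nabla v,v\rangle|^2}{|v|^4}.
\]
The last term is nonnegative, and it vanishes where $\nabla v=0$.

Choose $v(z)\in E_j\otimes\C$ such that, at $z_0$, we have $|v|=1$, $|Nv|^2=\rho_j$ and $\nabla v=0$. Then $N^*Nv=\rho_jv$ at $z_0$. Apply the formula to $Nv$ and to $v$. At $z_0$ we get
\[
\partial_z\partial_{\bar z}\log\frac{|Nv|^2}{|v|^2}\ge(\rho_j-\rho_{j+1})-(\rho_{j-1}-\rho_j)\ge 2c\,\tilde\psi .
\]
On the other hand, $|Nv|^2/(|v|^2\tilde\psi)$ has a maximum at $z_0$. So the left side is at most $(\log\tilde\psi)''=2\tilde\psi$, and $c\le1$.
\end{proof}

Let $T$ be the symmetric matrix of size $n+1$ whose nonzero entries are $T_{j,j+1}=T_{j+1,j}=\sqrt{\gamma_j}$. It represents $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\mathfrak{sl}_2$ on $\operatorname{Sym}^n\R^2$ in the orthonormal basis of monomials. So $\|T\|=n$, and the $(0,0)$ entry of $e^{tT}$ is $\cosh^nt$.

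\begin{lemma}\label{compare}
Let $f\in V$ and $x_0>0$. Define $y,y'\in\R^{n+1}$ as follows: $y_j$ is the norm of the $E_j$-component of $\ell_{x_0}^{-1}f$, and
\[
y'_j=\Big(\sum_{k_p=j}e^{-x_0h(p)}f(p)^2/|e_p|\Big)^{1/2}.
\]
Put $t=\log\coth(gx_0/4)$. Then $y'\le e^{tT/2}y$ entry by entry, and $|y'-y|\le(e^{nt/2}-1)|y|$.
\end{lemma}
\begin{proof}
For $x\ge x_0$, put $v(x)=\ell_x^{-1}e^{(x-x_0)h/2}f$, and let $y_j(x)$ be the norm of its $E_j$-component. Then $y(x_0)=y$, and $y(x)\to y'$ by \eqref{eq:limit}. By \eqref{eq:toda},
\[
\dot v=\tfrac12(D+N+N^*)v .
\]
In the derivative of $y_j^2$, the term with $D$ cancels against the derivative of the inner product. So Lemma~\ref{schwarz} gives $|\dot y_j|\le\frac12\sqrt\psi\,(Ty)_j$ almost everywhere. The entries of $T$ are nonnegative, and $\int_{x_0}^\infty\sqrt\psi\,dx=t$. Both claims now follow from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
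Apply Lemma~\ref{compare} to $f=1\in F_0$ and $x_0=x$. Then $y_0^2=B_x(1,1)$, and the other $y_j$ vanish. Hence
\[
\sum_pe^{-xh(p)}/|e_p|=|y'|^2\le\cosh^n(t)\,B_x(1,1),
\]
and $\cosh t=\coth(gx/2)$. This is the first inequality.

By \eqref{eq:toda}, $(\log B_x(1,1))''=-\rho_0\le0$. Also $B_x(1,1)\to1/e_{p_0}$ as $x\to\infty$. A concave function with a finite limit at $+\infty$ is nondecreasing, so $B_x(1,1)\le1/e_{p_0}$. This is the second inequality.

Finally, $B_x(1,1)=x^n\int_Me^{-xh}\omega^n/n!$ by \cite{DH}. Letting $x\to0$ in the first inequality gives the last one.
\end{proof}

\section{Proof of Theorem~\ref{main}}
We first record two facts about the weights.

\begin{lemma}\label{weights}
\textup{(a)} If $-w<0$ is a weight at $p$, then $w\le\phi(p)-\min\phi$. If $w>0$ is a weight at $p$, then $w\le\max\phi-\phi(p)$.

\textup{(b)} $\sum_p\phi(p)=0$.
\end{lemma}
\begin{proof}
If $-w$ is a weight at $p$, then $p$ is not the minimum of its component of $M^{\Z_w}$. So this component contains a lower fixed point $q$. The weights at $p$ and at $q$ agree modulo $w$. By \eqref{eq:sum}, $\phi(p)-\phi(q)$ is a positive multiple of $w$. Positive weights are treated in the same way, and this proves (a).

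By \cite[Proposition 2.11]{Ha}, each $w$ occurs among all the weights as often as $-w$. So (b) follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the fixed points $p$ with $\phi(p)\le0$. Let $\chi_0$ be their number. At such a point $h(p)\le L$. The sum of the weights is $-\phi(p)\in[0,L]$, so at most $n-1$ of them are negative. By Lemma~\ref{weights}(a), each negative weight is at least $-L$. Hence
\[
\sum_i|w_i(p)|\le L+2(n-1)L<2nL,\qquad\text{and so}\qquad |e_p|\le(2L)^n .
\]
Apply Theorem~\ref{ineq} with $x=n/L\le1$. The critical values are integers, so $g\ge1$, and $\coth(gx/2)\le 2/x+x/6\le13/(6x)$. Keeping only the terms with $\phi(p)\le0$, we obtain
\[
\chi_0\,e^{-n}(2L)^{-n}\le\Big(\frac{13L}{6n}\Big)^n .
\]
Since $13e/3<12$, this gives $\chi_0\le K$.

Next we pass to the upper half. By Lemma~\ref{weights}(b),
\[
\sum_{\phi(p)>0}\phi(p)=\sum_{\phi(p)<0}|\phi(p)|\le LK .
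\]
Each term on the left is at least $1$. So there are at most $LK$ fixed points above the level $0$, and $\max\phi\le LK$. This proves (1) and the first statement of (2).

By Lemma~\ref{weights}(a), every weight is at most $R$ in absolute value. A Chern number is a sum over the fixed points of a product of elementary symmetric functions of the weights, of total degree $n$, divided by $e_p$. Each term is at most $(nR)^n$ in absolute value. This proves (2).

For (3), we may now fix the set of fixed points and their weights. This also fixes $\phi$ and the equivariant Chern classes at the fixed points. Let $\Lambda_j\subset F_j$ be the image of $H^{2j}_{S^1}(M;\Z)$. By Lemma~\ref{kirwan}, the lattices $\Lambda_0,\dots,\Lambda_n$ determine the ring $H^*_{S^1}(M;\Z)$. So we must show that each $\Lambda_j$ has finitely many possibilities.

Choose $x_0$, depending only on $n$, with $\coth^{n/2}(x_0/4)\le3/2$. Apply Lemma~\ref{compare} to $f\in F_j$. Then $y_i=0$ for $i>j$, and $|y'-y|\le\frac12|y|$. So the part of $y'$ with $i>j$ has norm at most $\frac12|y|$, and the part with $i\le j$ has norm at least $\frac12|y|$. That is,
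\[
\sum_{k_p>j}e^{-x_0h(p)}\frac{f(p)^2}{|e_p|}\le\sum_{k_p\le j}e^{-x_0h(p)}\frac{f(p)^2}{|e_p|}\qquad\text{for all }f\in F_j .
\]
Thus $F_j$ is the graph of a linear map, from the functions on $\{k_p\le j\}$ to the functions on $\{k_p>j\}$, whose norm is bounded in terms of the weights. By Lemma~\ref{kirwan}, $\Lambda_j$ projects onto a sublattice of index $\prod_{k_p\le j}|\tau_p(p)|$ in the integer functions on $\{k_p\le j\}$. There are finitely many such sublattices. On each of them there are finitely many integer valued linear maps of bounded norm. So there are finitely many possibilities for $\Lambda_j$.

The ring $H^*(M;\Z)$ and its Chern classes are obtained by setting $\lambda=0$, and they determine the complex cobordism class. This proves (3).
\end{proof}

\end{document}
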